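\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\name}[1]{\textbf{\textup{(#1.)}}}
\newcommand{\N}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Oi}{{\Omega_i}}
\newcommand{\Oo}{{\Omega_o}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Wavenumber-explicit bounds for acoustic transmission problems:\\
a proof by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

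\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the wavenumber-explicit bound of Moiola and Spence for
Helmholtz scattering by a penetrable, star-shaped Lipschitz obstacle. We test the
weak formulation with the difference between the solution and a dilate of it. The
one term that $H^1$ regularity cannot control is a square, and its sign allows us
to discard it. The proof therefore needs no regularity theory at the interface,
no smoothing of the coefficients, and no pointwise Morawetz identity. The same
argument gives the companion bound for non-zero jump data. Both bounds are
obtained under the original hypotheses, with constants no larger than the
original ones.
\end{abstract}

\section{Introduction}\label{sec:intro}

Time-harmonic sound meeting a penetrable obstacle is described by two Helmholtz
equations, coupled across the surface of the obstacle. The behaviour of the
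solution at high frequency depends on the direction in which the coefficients
jump. For smooth convex obstacles with positive curvature, one direction gives a
bound that is uniform in the wavenumber \cite{CPV}, and the other gives
resonances very close to the real axis \cite{PV}.

Moiola and Spence \cite[Theorem 3.1]{MS} proved a uniform bound, with an explicit
constant, for every star-shaped Lipschitz obstacle whose coefficients satisfy
condition \eqref{eq:cond} below. Their multiplier contains $x\cdot\nabla u$,
which in general is not in $H^1$ and so is not an admissible test function. This
raises the following question.
\begin{itemize}
\item[Q.] Can the bound be read off directly from the weak formulation, using
only the $H^1$ regularity that a solution has by definition?
\end{itemize}

\paragraph{Existing proofs.}
We know of two ways around the inadmissibility of the multiplier.
\begin{enumerate}
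\item[(a)] In \cite{MS}, Morawetz identities are integrated on each side of the
interface. This requires the traces of $\nabla u$ to be square integrable, which
is proved in \cite[Appendix A]{MS} from the harmonic analysis of layer potentials
on Lipschitz surfaces \cite{CMM,Ve,EFV,TW} and from the regularity theory of
Ne\v{c}as. A density theorem \cite{CD} then justifies the integrations by parts.
\item[(b)] Graham, Pembery, and Spence \cite[Theorem 2.7]{GPS} prove a bound for
Lipschitz coefficients, again by Morawetz identities, and reach radially monotone
$L^\infty$ coefficients by approximation and density arguments. Their result
covers matrix coefficients and an additional Dirichlet obstacle. It is stated for
$d=2,3$ and zero jump data, with constants that involve the minima of the
coefficients. Regularising the coefficients is also the route taken in the later
works \cite{CS,EIMO}.
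\end{enumerate}

\paragraph{The main results of this paper and their novelty.}
We answer Q positively. Let $q$ be the Hermitian form of the problem on a ball,
and let $u_t(x)=t^\zeta u(tx)$, where $t<1$ and $\zeta$ is a suitable complex
number. Then $u-u_t$ is an admissible test function, and
\[
q(u,u)-q(u_t,u_t)=2\Re q(u,u-u_t)-q(u-u_t,u-u_t).
\]
On the left, star-shapedness gives a lower bound by a change of variables. On the
right, the first term is given by the equation. The second consists of a negative
multiple of $|\nabla(u-u_t)|^2$, which we drop, and a term of size $O((1-t)^2)$.
Dividing by $1-t$ and letting $t\uparrow1$ gives the required inequality, and no
integral over the interface appears. The radiation condition is then brought in
through conservation of flux.

This proves the main theorem of \cite{MS} (Theorem \ref{thm:main} below). With
one correction to $u_t$, it also proves \cite[Theorem 3.2]{MS}, on non-zero jump
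data (Theorem \ref{thm:jumps} below). Apart from small gains in the constants,
what is new is the proof. Testing with dilates is itself a known device, and the
closest use of it that we know is by Ros-Oton and Serra \cite{RS}; see
Remark~\ref{rem:biblio}.

\paragraph{Outline of the paper.}
The problem and its weak form are set out in \S\ref{sec:form}, and the results
are stated in \S\ref{sec:results}. The two lemmas in \S\ref{sec:dil} contain the
argument just sketched. Theorem \ref{thm:main} follows from them in a few lines
in \S\ref{sec:proof1}. The additional work for Theorem \ref{thm:jumps} is
confined to \S\ref{sec:proof2}.

\section{Formulation of the problem}\label{sec:form}

\subsection{Geometric notation}

Throughout, $d\ge2$ and $\Oi\subset\R^d$ is a bounded Lipschitz open set, with
boundary $\Gamma$, outward unit normal $\nu$, exterior
$\Oo:=\R^d\setminus\overline\Oi$, and diameter $L$. We write
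$B_S:=\{|x|<S\}$, $\Gamma_S:=\partial B_S$, and $D_S:=B_S\cap\Oo$. The radial
derivative of $u$ is $u_r$, the tangential gradient on $\Gamma$ is $\nabla_T$,
and $\N{\cdot}_D$ is the norm of $L^2(D)$.

\begin{defin}\name{Star-shapedness}
The set $\Oi$ is \emph{star-shaped with respect to $x_0$} if it contains the
segment $[x_0,x]$ for each $x\in\Oi$. It is \emph{star-shaped with respect to a
ball} if this holds for each $x_0$ in that ball.
\end{defin}

As in \cite{MS}, the point $x_0$, or the centre of the ball, is taken as the
origin. Thus $t\Oi\subset\Oi$ for $0<t<1$, and $|x|\le L$ on $\overline\Oi$.

\subsection{The Helmholtz transmission problem}

\begin{defin}\name{Transmission problem}\label{def:bvp}
Let $k,a_i,a_o,n_i,n_o,A_D,A_N$ be positive, and put $\kappa:=k\sqrt{n_o/a_o}$.
The data are $f_i\in L^2(\Oi)$, a compactly supported $f_o\in L^2(\Oo)$,
$g_D\in H^1(\Gamma)$, and $g_N\in L^2(\Gamma)$. A \emph{solution} is a pair
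$(u_i,u_o)$, with $u_i\in H^1(\Oi)$ and $u_o\in H^1(D_S)$ for all large $S$, such
that
\begin{equation}\label{eq:bvp}
\begin{aligned}
a_i\Delta u_i+k^2n_iu_i&=f_i\ \text{ in }\Oi,\qquad&
u_o&=A_Du_i+g_D\ \text{ on }\Gamma,\\
a_o\Delta u_o+k^2n_ou_o&=f_o\ \text{ in }\Oo,&
a_o\partial_\nu u_o&=A_Na_i\partial_\nu u_i+g_N\ \text{ on }\Gamma,
\end{aligned}
\end{equation}
and $r^{(d-1)/2}(\partial_ru_o-\ri\kappa u_o)\to0$ as $r=|x|\to\infty$, uniformly
in direction. The normal derivatives are the weak ones, defined by Green's first
identity.
\end{defin}

We fix any $R$ for which $B_R$ contains $\overline\Oi$ and the support of $f_o$.

\subsection{The weak formulation}

To remove the redundant parameters, put $g:=g_D$, $h:=g_N/a_o$, and
\begin{equation}\label{eq:scale}
(u,a,n,f):=
\begin{cases}
(A_Du_i,\ a_*,\ n_*,\ A_Nf_i/a_o)&\text{in }\Oi,\\
(u_o,\ 1,\ 1,\ f_o/a_o)&\text{in }\Oo,
\end{cases}
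\qquad a_*:=\frac{A_Na_i}{A_Da_o},\quad n_*:=\frac{A_Nn_i}{A_Dn_o}.
\end{equation}
Then $a\Delta u+\kappa^2nu=f$ off $\Gamma$, and the jumps of $u$ and
$a\partial_\nu u$ across $\Gamma$ (outside minus inside) are $g$ and $h$.
Gradients of functions with jumps are always taken piecewise. In a neighbourhood
of $\{|x|\ge R\}$ we have $\Delta u+\kappa^2u=0$, so $u$ is smooth there. For
$S\ge R$ define
\[
q_S(v,w):=\int_{B_S}\big(a\nabla v\cdot\overline{\nabla w}-\kappa^2nv\overline w\big),
\qquad
E(S):=\int_{B_S}\big(a|\nabla u|^2+\kappa^2n|u|^2\big).
\]
By the definition of the weak normal derivatives,
\begin{equation}\label{eq:weak}
q_S(u,w)=-\int_{B_R}f\overline w-\int_\Gamma h\overline w+\int_{\Gamma_S}u_r\overline w
\qquad\text{for all }w\in H^1(B_S).
\end{equation}
If $g=0$, then $u$ itself belongs to $H^1(B_S)$.

\section{Main results}\label{sec:results}

\subsection{Bounds on the solution}

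The quantity to be bounded is
\begin{equation}\label{eq:energy}
\mathcal E:=a_i\N{\nabla u_i}_\Oi^2+k^2n_i\N{u_i}_\Oi^2
+\frac{a_o\N{\nabla u_o}_{D_R}^2+k^2n_o\N{u_o}_{D_R}^2}{A_DA_N}
=\frac{a_o}{A_DA_N}E(R).
\end{equation}
We abbreviate
\[
\Lambda:=n_oR^2+\frac{a_o(d-1)^2}{4k^2}.
\]

\begin{theorem}\label{thm:main}
Let $\Oi$ be star-shaped, let $g_D=g_N=0$, and suppose that
\begin{equation}\label{eq:cond}
\frac{n_i}{n_o}\le\frac{A_D}{A_N}\le\frac{a_i}{a_o}.
\end{equation}
Then, for every $k>0$, every solution of \eqref{eq:bvp} satisfies
\begin{equation}\label{eq:main}
\mathcal E\le
\bigg[\frac{4L^2}{a_i}+\frac{4\Lambda}{a_on_i}\bigg]\N{f_i}_\Oi^2
+\frac1{A_DA_N}\bigg[\frac{4R^2}{a_o}+\frac{4\Lambda}{a_on_o}\bigg]\N{f_o}_{D_R}^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:jumps}
Let $\Oi$ be star-shaped with respect to $B_{\gamma L}$, where $0<\gamma\le1/2$.
Suppose that both inequalities in \eqref{eq:cond} are strict, that is,
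\[
\delta_a:=a_iA_N-a_oA_D>0\quad\text{and}\quad\delta_n:=n_oA_D-n_iA_N>0.
\]
Then, for every $k>0$ and all $g_D\in H^1(\Gamma)$ and $g_N\in L^2(\Gamma)$, the
bound \eqref{eq:main} holds once
\[
C_1\N{\nabla_Tg_D}_\Gamma^2+C_2k^2\N{g_D}_\Gamma^2+C_3\N{g_N}_\Gamma^2
\]
is added to its right-hand side, where
\[
C_1:=\frac{6La_oa_i}{\gamma A_D\delta_a},\qquad
C_2:=\frac{4Ln_o^2}{A_N\delta_n}+\frac{6a_i\Lambda}{\gamma A_DL\delta_a},\qquad
C_3:=\frac{6La_i}{\gamma a_oA_D\delta_a}+\frac{4\Lambda}{\gamma a_oA_NL\delta_n}.
\]
\end{theorem}

\subsection{Discussion of the main results in the context of previous results}

\begin{remark}\name{Comparison with the constants in \cite{MS}}
The hypotheses above are those of \cite[Theorems 3.1 and 3.2]{MS}. The bound of
\cite[Theorem 3.1]{MS} is \eqref{eq:main} with $4\Lambda/a_o$ replaced by the
right-hand side of
\[
\frac{4\Lambda}{a_o}=\frac{4n_oR^2}{a_o}+\frac{(d-1)^2}{k^2}
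\le\bigg(2\sqrt{\frac{n_o}{a_o}}\,R+\frac{d-1}k\bigg)^2 .
\]
In our notation, the counterparts of $C_1,C_2,C_3$ in \cite[Theorem 3.2]{MS} are,
respectively,
\begin{gather*}
\frac{2La_o\big((3+2\gamma)a_iA_N+2a_oA_D\big)}{\gamma A_DA_N\delta_a},\qquad
\frac{4Ln_o^2}{\gamma A_N\delta_n}+\frac{2(3+\gamma)a_i\Lambda}{\gamma A_DL\delta_a},\\
\frac{2L(4a_iA_N+2a_oA_D)}{\gamma a_oA_DA_N\delta_a}+\frac{4\Lambda}{\gamma a_oA_NL\delta_n}.
\end{gather*}
Term by term, these are at least as large as ours. Both theorems of \cite{MS}
therefore follow.
\end{remark}

\begin{remark}\name{Well-posedness and resonances}
Our proofs apply to any solution and use no well-posedness result. Uniqueness
under \eqref{eq:cond} follows by applying Theorem \ref{thm:main}, for all large
$R$, to the difference of two solutions. Existence then follows in the standard
way from the Fredholm alternative, applied to \eqref{eq:weak} with the exterior
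Dirichlet-to-Neumann map on $\Gamma_R$; see, e.g., \cite{GPS,CS}. The
resonance-free strip in \cite{MS} is deduced there from the bound of
Theorem~\ref{thm:main} and \cite[Lemma 2.3]{Vo}. We have nothing to add to that
deduction.
\end{remark}

\section{The dilation inequality}\label{sec:dil}

For $0<t\le1$ define
\[
\zeta:=\frac{d-1}2-\ri\kappa R,\qquad
v_t(x):=t^\zeta v(tx),\qquad
\cM v:=x\cdot\nabla v+\zeta v.
\]
Note that $|t^\zeta|^2=t^{d-1}$. The chain rule gives
\begin{equation}\label{eq:ftc}
v-v_t=\int_t^1(\cM v)_\tau\,\frac{\mathrm{d}\tau}\tau
\end{equation}
for smooth $v$. By density, \eqref{eq:ftc} holds in $L^2(B_S)$ for all
$v\in H^1(B_S)$. Since dilations act continuously on $L^2$,
\begin{equation}\label{eq:dq}
\frac{v-v_t}{1-t}\to\cM v\quad\text{in }L^2(B_S)\text{ as }t\uparrow1,
\qquad\text{for all }v\in H^1(B_S).
\end{equation}
The source and the sphere $\Gamma_S$ enter our estimates through
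\[
F:=-2\Re\int_{B_R}f\,\overline{\cM u},\qquad
b(S):=\int_{\Gamma_S}\Big(S\big(|u_r|^2+\kappa^2|u|^2\big)+2\Re\big(\overline{\zeta u}\,u_r\big)\Big).
\]

\begin{lemma}\name{Dilation inequality}\label{lem:dil}
Suppose that $g=h=0$ and that, for each $t\in(0,1)$,
\begin{equation}\label{eq:mono}
a(x)\le a(tx)\quad\text{and}\quad n(x)\ge n(tx)\qquad\text{for almost every }x.
\end{equation}
Then $E(S)\le F+b(S)$ for all $S\ge R$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono} and the substitution $x\mapsto tx$,
\begin{equation}\label{eq:Phi}
q_S(u_t,u_t)\le\Phi(t):=\int_{B_{tS}}\big(t\,a|\nabla u|^2-t^{-1}\kappa^2n|u|^2\big),
\end{equation}
with equality at $t=1$. Put $w_t:=u-u_t\in H^1(B_S)$. Expanding
$q_S(u-w_t,u-w_t)$ and dropping $\int a|\nabla w_t|^2\ge0$, we obtain
\begin{equation}\label{eq:key}
\Phi(1)-\Phi(t)\le2\Re q_S(u,w_t)+\kappa^2\int_{B_S}n|w_t|^2 .
\end{equation}
Now divide by $1-t$ and let $t\uparrow1$. Since $u$ is smooth near $\Gamma_S$,
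the left-hand side tends to
\[
\Phi'(1)=E(S)+S\int_{\Gamma_S}\big(|\nabla u|^2-\kappa^2|u|^2\big).
\]
The quotient $w_t/(1-t)$ tends to $\cM u$ in $L^2(B_S)$ by \eqref{eq:dq}, and
uniformly on $\Gamma_S$ by smoothness. The last term of \eqref{eq:key} is
therefore $O((1-t)^2)$ and disappears in the limit. By \eqref{eq:weak}, the other
term gives
\[
F+2\Re\int_{\Gamma_S}u_r\,\overline{(Su_r+\zeta u)} .
\]
Rearranging and using $|u_r|\le|\nabla u|$ completes the proof.
\end{proof}

The next lemma uses only the equation outside $B_R$ and the radiation condition,
so it holds for any $g$ and $h$.

\begin{lemma}\name{Removing the term on $\Gamma_S$}\label{lem:inf}
If $c\in\R$ and $E(S)\le c+b(S)$ for all $S\ge R$, then $E(R)\le c$.
\end{lemma}

\begin{proof}
By Green's identity, the flux $J:=\Im\int_{\Gamma_r}\overline uu_r$ is the same
for all $r\ge R$. Put $e(r):=\int_{\Gamma_r}|u_r-\ri\kappa u|^2$. Then $e(r)\to0$
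by the radiation condition, and
\[
\int_{\Gamma_r}\big(|u_r|^2+\kappa^2|u|^2\big)=e(r)+2\kappa J .
\]
In particular $\N u_{\Gamma_r}$ is bounded, and so
$\Re\int_{\Gamma_r}\overline uu_r=\Re\int_{\Gamma_r}\overline u(u_r-\ri\kappa u)\to0$.
Since $\overline\zeta=\frac{d-1}2+\ri\kappa R$, it follows that, as $S\to\infty$,
\[
b(S)=Se(S)+2\kappa J(S-R)+o(1),
\qquad
E(S)\ge E(R)+\int_R^Se+2\kappa J(S-R).
\]
The flux terms cancel, and the hypothesis gives
\[
E(R)-c+\int_R^Se\le Se(S)+o(1).
\]
Suppose that $E(R)-c=2\varepsilon>0$. Then $Y(S):=\varepsilon+\int_R^Se$ satisfies
$Y\le SY'$ for large $S$, so the positive function $Y(S)/S$ is eventually
non-decreasing. But $Y(S)/S\to0$ because $e\to0$, which is a contradiction.
\end{proof}

\begin{remark}\name{Bibliographic remarks}\label{rem:biblio}
The operator $\cM$ is the multiplier used in \cite{MS}, and it goes back to
Morawetz and Ludwig \cite{ML,Mo}. Here it appears as the generator of the
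dilations $v\mapsto v_t$. Lemma~\ref{lem:inf} takes the place of an inequality on
$\Gamma_R$ due to Chandler-Wilde and Monk \cite[Lemma 2.1]{CWM}, which \cite{MS}
derives from the Morawetz--Ludwig identity. The cancellation of the flux terms
above is an integrated form of the cancellation in that identity.

Finite dilations were used by Weidmann \cite{We} to prove the virial theorem, and
Savar\'e \cite{Sa} obtained regularity on Lipschitz domains by comparing the
energy of a solution with that of its translates. Ros-Oton and Serra
\cite[\S3]{RS} prove Pohozaev-type inequalities for semilinear Dirichlet problems
on star-shaped domains by testing with a dilate, and combining a scaling
inequality with the Cauchy--Schwarz inequality. Lemma~\ref{lem:dil} applies the
same principle to the indefinite Helmholtz form, with a complex exponent that
accounts for the outgoing flux. We do not know of an earlier use of it for the
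bounds considered here.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

Condition \eqref{eq:cond} says that $a_*\ge1\ge n_*$. Together with
$t\Oi\subset\Oi$, this gives \eqref{eq:mono}. Lemmas \ref{lem:dil} and
\ref{lem:inf} then give $E(R)\le F$. Since
$|\cM u|\le|x||\nabla u|+|\zeta||u|$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
F\le2\sqrt{N\,E(R)}\le\tfrac12E(R)+2N,\qquad\text{where}\quad
N:=\int_{B_R}\bigg(\frac{|x|^2}a+\frac{|\zeta|^2}{\kappa^2n}\bigg)|f|^2 .
\end{equation}
Hence $E(R)\le4N$. Now $|x|\le L$ in $\Oi$, $|x|\le R$ in $D_R$, and
$|\zeta|^2/\kappa^2=\Lambda/n_o$. Multiplying by $a_o/(A_DA_N)$ and substituting
\eqref{eq:scale} and \eqref{eq:energy}, we obtain \eqref{eq:main}. \qed

\begin{remark}\name{Rough coefficients}
The interface played no part in the proof that $E(R)\le4N$. That bound therefore
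holds for radiating $H^1_{\rm loc}$ solutions of
$\nabla\cdot(a\nabla u)+\kappa^2nu=f$ whenever $a$ and $n$ are measurable, are
bounded above and below by positive constants, and satisfy \eqref{eq:mono}, and
$a-1$, $n-1$, and $f\in L^2$ have compact support in $B_R$. This recovers the
scalar, whole-space case of the bound in \cite[Theorem 2.7]{GPS}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:jumps}}\label{sec:proof2}

Now $a_*>1>n_*$. We repeat the proof of Lemma \ref{lem:dil}, but we keep the gain
in \eqref{eq:Phi} that comes from the shell $\Oi\setminus t\Oi$, and use it to
absorb the terms involving $g$ and $h$.

\paragraph{Step 1: extending the jump.}
Put $\sigma(y):=y\cdot\nu(y)$ for $y\in\Gamma$. If $x_0\in B_{\gamma L}$, then
$[x_0,y]\subset\overline\Oi$, and so $(y-x_0)\cdot\nu(y)\ge0$ wherever $\Gamma$
has a tangent plane. Letting $x_0\to\gamma L\nu(y)$ shows that
\begin{equation}\label{eq:sigma}
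\gamma L\le\sigma(y)\le|y|\le L\quad\text{for almost every }y\in\Gamma.
\end{equation}
The boundary of a bounded domain that is star-shaped with respect to a ball is a
Lipschitz graph over the unit sphere \cite[\S1.1.8]{Ma}. Hence
$(\tau,y)\mapsto\tau y$ is a locally bi-Lipschitz bijection from
$(0,\infty)\times\Gamma$ onto $\R^d\setminus\{0\}$, and
\begin{equation}\label{eq:polar}
\mathrm{d}x=\tau^{d-1}\sigma(y)\rd\tau\rd s(y).
\end{equation}
Define $G\in H^1_{\rm loc}(\R^d\setminus\{0\})$ by $G(\tau y):=\tau^{-\zeta}g(y)$,
so that $G=g$ on $\Gamma$ and $G_t=G$. Its gradient has the form
$\nabla G(\tau y)=\tau^{-\zeta-1}V(y)$, where the tangential part of $V$ is
$\nabla_Tg$ and $y\cdot V=-\zeta g$. Thus
\[
\sigma V=\big(\sigma\nabla_Tg-(y\cdot\nabla_Tg)\nu\big)-\zeta g\nu .
\]
The two terms in the bracket are orthogonal, so the bracket has length at most
$|y||\nabla_Tg|$. Therefore
\begin{equation}\label{eq:V}
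\sigma|V|\le L|\nabla_Tg|+|\zeta||g|.
\end{equation}

\paragraph{Step 2: the test function.}
The dilate $u_t$ jumps across $t^{-1}\Gamma$ instead of $\Gamma$. To move the
jump back, take $t$ close enough to $1$ that $t^{-1}\overline\Oi\subset B_R$, and
put
\[
\widetilde u_t:=u_t+G\,\one_{t^{-1}\Oi\setminus\Oi},\qquad w_t:=u-\widetilde u_t .
\]
Choose $\chi\in C_0^\infty(\R^d\setminus\{0\})$ equal to $1$ near $\Gamma$, and
put $H:=\chi G$ and $U:=u+\one_\Oi H$. Both $H$ and $U$ belong to $H^1(B_S)$, the
latter because it has no jump. For $t$ close to $1$,
\[
w_t=(U-U_t)-\one_\Oi(H-H_t),
\]
and $H-H_t=(\chi-\chi(t\,\cdot))G$ vanishes near $\Gamma$. Hence
$w_t\in H^1(B_S)$ and, by \eqref{eq:dq},
\[
\frac{w_t}{1-t}\to\cM U-\one_\Oi\cM H=\cM u\quad\text{in }L^2(B_S).
\]
Near $\Gamma_S$ and in $\Oi$ we still have $w_t=u-u_t$. By \eqref{eq:ftc},
\eqref{eq:polar}, and the density of smooth functions in $H^1(\Oi)$, the trace of
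$w_t$ on $\Gamma$ is
\begin{equation}\label{eq:trace}
w_t(y)=\int_t^1\tau^{\zeta-1}(\cM u)(\tau y)\rd\tau\quad\text{for almost every }y\in\Gamma.
\end{equation}
On $t^{-1}\Oi\setminus\Oi$ we have $\widetilde u_t=(u+G)_t$ and $a=n=1$. The
substitution $x\mapsto tx$ therefore gives
$q_S(\widetilde u_t,\widetilde u_t)=\Phi(t)+I_t$, where
\[
I_t:=\int_{\Oi\setminus t\Oi}\Big(t\big(|\nabla(u+G)|^2-a_*|\nabla u|^2\big)
+t^{-1}\kappa^2\big(n_*|u|^2-|u+G|^2\big)\Big).
\]
So \eqref{eq:key} holds with $I_t$ added to its right-hand side. Applying
\eqref{eq:weak} now also produces the term $-2\Re\int_\Gamma h\overline{w_t}$.
All other terms have the same limits as before, and so
\begin{equation}\label{eq:X}
E(S)\le F+b(S)+\limsup_{t\uparrow1}\frac{X_t}{1-t},
\qquad X_t:=I_t+2\int_\Gamma|h||w_t| .
\end{equation}

\paragraph{Step 3: estimating the shell terms.}
For $y\in\Gamma$ and $t<\tau<1$, write
\[
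p:=\tau^{(d-1)/2}|\nabla u(\tau y)|,\qquad z:=\tau^{(d-1)/2}|u(\tau y)|.
\]
The corresponding quantities for $G$ are $|V|/\tau$ and $|g|$. Expanding the
squares in $I_t$, and using \eqref{eq:polar} and \eqref{eq:trace}, we find
\begin{align*}
X_t\le\int_\Gamma\int_t^1\bigg\{&
t\sigma\Big(\frac{|V|^2}{\tau^2}+\frac{2p|V|}\tau-(a_*-1)p^2\Big)
+\frac{\sigma\kappa^2}t\big(2z|g|-(1-n_*)z^2\big)\\
&+2|h|\Big(Lp+\frac{|\zeta|z}\tau\Big)\bigg\}\rd\tau\rd s(y).
\end{align*}
Since $\tau\ge t$, the integrand is at most
\[
\frac{\sigma|V|^2}t
+\Big[2\big(\sigma|V|+L|h|\big)p-t\sigma(a_*-1)p^2\Big]
+\frac1t\Big[2\big(\sigma\kappa^2|g|+|\zeta||h|\big)z-\sigma\kappa^2(1-n_*)z^2\Big].
\]
Maximise over $p$ and $z$, and use $\sigma|V|^2\le(\sigma|V|+L|h|)^2/\sigma$.
This bounds the integrand by $W(y)/t$, where
\[
W:=\frac{a_*}{a_*-1}\,\frac{(\sigma|V|+L|h|)^2}\sigma
+\frac{(\sigma\kappa^2|g|+|\zeta||h|)^2}{\sigma\kappa^2(1-n_*)} .
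\]
Hence the upper limit in \eqref{eq:X} is at most $\int_\Gamma W$.

\paragraph{Step 4: conclusion.}
Lemma \ref{lem:inf} gives $E(R)\le F+\int_\Gamma W$, and then \eqref{eq:CS} gives
$E(R)\le4N+2\int_\Gamma W$. By \eqref{eq:sigma} and \eqref{eq:V},
\[
2W\le\frac{6a_*}{\gamma(a_*-1)}\bigg(L|\nabla_Tg|^2+\frac{|\zeta|^2|g|^2}L+L|h|^2\bigg)
+\frac4{1-n_*}\bigg(L\kappa^2|g|^2+\frac{|\zeta|^2|h|^2}{\gamma L\kappa^2}\bigg).
\]
Finally, multiply by $a_o/(A_DA_N)$ and substitute
\[
\frac{a_*}{a_*-1}=\frac{a_iA_N}{\delta_a},\quad
\frac1{1-n_*}=\frac{n_oA_D}{\delta_n},\quad
|\zeta|^2=\frac{k^2\Lambda}{a_o},\quad
\kappa^2=\frac{k^2n_o}{a_o},\quad h=\frac{g_N}{a_o}.
\]
The term $4N$ is bounded as in \S\ref{sec:proof1}, and the term $2\int_\Gamma W$
gives the constants $C_1$, $C_2$, and $C_3$. \qed

\end{document}
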